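# A constant number of helpers suffices for pivoting cubes in three and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge3$ there is a constant $k(d)$ with the following property. If $k(d)$ helper modules are attached in a straight row, any connected configuration of $n$ pivoting cubes in $\mathbb Z^d$ can be reconfigured into any other in $O(n^2)$ moves. This proves the three-dimensional "musketeers" conjecture of Akitaya et al. The number of moves is worst-case optimal, and the monkey moves used in their planar theorem are not needed.

## 1. Introduction

**The model.** A *configuration* is a finite face-connected set of cells of $\mathbb Z^d$, each holding a module. A move relocates one module, and the other modules must form a connected set. Take perpendicular unit lattice vectors $u,v$, and write $(a,b)$ for the cell at offset $au+bv$ from the moving module. We allow the following pivots and their reverses.

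| Move | Destination | Must be occupied | Must be empty |
|---|---|---|---|
| roll | $(1,0)$ | $(0,-1),(1,-1)$ | $(1,0),(0,1),(1,1)$ |
| turn | $(1,-1)$ | $(0,-1)$ | $(1,0),(0,1),(1,1),(1,-1),(2,0),(2,-1)$ |
| leapfrog | $(1,0)$ | $(0,-1),(2,0)$ | $(1,0),(0,1),(1,1),(1,-1)$ |

These are the moves of Sung et al. [6], called the *leapfrog model* in [1, 2]. The *monkey model* allows further moves.

**Previous results.**

- Sung, Bern, Romanishin and Rus [6] reconfigure three-dimensional shapes that avoid three local patterns and have no non-convex holes. Feshbach and Sung [4] removed the condition on holes, but the forbidden patterns remain.
- Akitaya et al. [1] proved that five helpers ("musketeers") suffice for all planar shapes in the monkey model. They asked about higher dimensions and conjectured an extension to three dimensions, possibly with more helpers.
- Without helpers, deciding reconfigurability of pivoting squares is PSPACE-hard [2]. Akitaya and Stock [3] announced the same for cubes.
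- For arbitrary three-dimensional shapes, the closest result I know is [5]. It uses $O(n)$ helpers in a related model, sliding with clearance.

**The new result.** Let $o$ be the origin. A *shape* is a configuration that contains $o$ and lies in $H=\{x_1\ge0\}$. Every configuration has a translate that is a shape. Let $I_k=\{-e_1,\dots,-ke_1\}$.

**Theorem.** *For every $d\ge3$ there is $k=k(d)$ such that, for any two shapes $S,S^*$ with $n$ cells, $S\cup I_k$ can be transformed into $S^*\cup I_k$ by $O(n^2)$ moves.*

The bound on moves is optimal. A move changes the sum of the first coordinates by at most one, and this sum differs by $\binom n2$ between a row along $e_1$ and a row along $e_2$. The constant $k(d)$ is very large, and I have not tried to optimize it.

**Method.** The starting point is the key idea of the algorithm for hexagons in [2], which builds on [1]. A small *crew* walks around the structure and builds a *bridge*, and the resulting cycle frees modules that were cut vertices.

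We use bridges at two scales. The crew walks by repeatedly bridging to a new anchor and releasing the old one (Section 3). It goes to the highest place where a local rewrite would save a module. Above that place the shape must consist of thin strands (Section 4). The crew bypasses these strands with a larger bridge and removes them (Section 6), which leaves room to perform the rewrite (Section 5). The rewrite uses a tilted sweep with temporary digging, an idea also used in [5].

**Conventions.** Distances are $\ell_\infty$ unless marked $\ell_1$, and $B(x,t)$ is the ball of radius $t$. Vectors are compared coordinatewise, and $\mathbf 1=(1,\dots,1)$. A *monotone* path is a shortest lattice path. A *frame* at $p$ is a coordinate system with origin $p$ obtained by permuting and reflecting the axes. Implied constants depend only on $d$.

## 2. Edits

A cube *escapes* from a set if unit translations can take it to infinity without ever meeting the set. The constant $\rho$ below is fixed in Section 3.

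Let $A$ be connected, and let $p\notin A$ be adjacent to $A$. Call $p$ *exposed* if, in some frame at $p$, the cube $[1,\rho]^d$ escapes from $A\cup\{p\}$ and one of the following holds.

- **(E1)** $A$ misses $[0,\rho]^d$.
- **(E2)** Every cell of $A$ in $[0,\rho]^d$ has $x_1=0$, and $A$ contains no cell $(a,b,0,\dots,0)$ with $|a|,|b|\le3$.

An *edit* is either a legal turn, or a passage between $A$ and $A\cup\{p\}$, in either direction, with $p$ exposed. Edits are reversible. Let $R=\{-je_1:j\ge1\}$.

**Proposition A.** *There is a constant $K$ such that for every shape $S\ne\{o\}$, at most $K$ edits transform $S\cup R$ into $S'\cup R$ for some smaller shape $S'$. All cells involved, including the exposure cubes and their escape routes, lie in $\{x_1>-K\}$.*

Section 3 deduces the theorem from Proposition A. Sections 4–6 prove the proposition.

## 3. A crew that performs edits

### 3.1 Moving along a tree

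A *facet* of a set $N$ is a pair $(z,s)$ of adjacent cells with $z\notin N$ and $s\in N$. For each unit lattice vector $u\perp z-s$, *link* this facet to

- $(z,z+u)$ if $z+u\in N$;
- otherwise, $(z+u,s+u)$ if $s+u\in N$;
- otherwise, $(s+u,s)$.

**Lemma 1.** *If $N$ and its complement are connected, any two facets are joined by a chain of links.*

*Proof.* This is a standard parity argument (compare [7]). Regard facets as lattice edges. In a unit square, links pair the two facets at the ends of each maximal arc outside $N$. So a linked class has an even number of edges in every unit square. Unit squares generate the cycle space, so the class has an even number of edges in every cycle. Any two facets lie on a cycle containing no other facet, so they are in the same class. ∎

A *node* is a point of $10\mathbb Z^d$. A *rail* is a lattice segment joining neighboring nodes. A *rail tree* is a finite union of rails that forms a tree.

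**Lemma 2.** *Let $b$ be a leaf of a rail tree $\mathcal T$. Let $T,T'$ be connected subsets of $\mathcal T$ of equal size, both containing the rail at $b$. Suppose the other modules form a connected set together with $b$. Suppose also that they are at distance more than $2$ from every cell of $\mathcal T$ except the first five cells of that rail. Then $T$ can be transformed into $T'$ in $O(|T|^2)$ moves.*

*Proof.* If $T\ne T'$, some leaf of $T$ is outside $T'$, and some cell of $T'\setminus T$ is adjacent to $T\cap T'$. It suffices to move that leaf to that cell in $O(|T|)$ moves. Let $N$ be $T$ without the leaf. Its complement is connected, so Lemma 1 gives a chain of facets from the starting position to the destination.

The chain can enter or leave the facets of the first five cells only through side facets of the sixth cell. Since $d\ge3$, these side facets are joined by links around the rail. So we may assume that the chain avoids the first five cells.

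The three kinds of link correspond to no move, a roll, and a turn. To check clearance, note that two cells of $N$ at $\ell_1$-distance at most $3$ are joined by a monotone path in $N$. Put $v=z-s$.

- For a roll, $s+v$ and $s+u+v$ are outside $N$. Hence so are $s+2v$ and $s+u+2v$.
- For a turn, $s+u$ and $s+v$ are outside $N$. Hence so is every $s+iu+jv$ with $i,j\ge0$ and $1\le i+j\le3$.

All these cells are within distance $2$ of $s$, so the other modules do not obstruct them. ∎

### 3.2 Stations and arms

Put $L=20d$ and $M=30d^2$. Let $w$ be a large multiple of $12$, chosen below, and put $\rho=9w$.

A *station* is a frame together with its cube $[0,w]^d$. Its *base* $b$ is the node whose frame coordinates all lie in $[L,L+10)$. Its *tree* consists of:

- the *magazine* $b+e_d,\dots,b+Me_d$;
- for each node in $[w/4,3w/4]^d$, the path to it from $b$ that raises $x_1$ first, then $x_2$, and so on.

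This is a rail tree of depth at most $dw$ with at least $(w/30)^d$ cells. Except for $b$ and the magazine, its cells have $x_1>b_1$.

Let $A$ be the stationary structure. Suppose that its cells in the station's cube, if any, have $x_1=0$. Suppose that the magazine is full and that $b$ is connected to $A$ through the crew.

The following maneuvers take place in $B(b,c)\cap\{x_1\le b_1\}$, where $c=40d^2$. We assume that the crew initially has only $b$ and the magazine in this region.

**Growing an arm.** We grow a path from $b$ along which coordinates only decrease. There are stages $j=d,d-1,\dots,2$. Stage $j$ works in the plane through the current tip in which $e_1$ points right and $e_j$ points up. In this plane the arm is a staircase going left and down.

Modules leave the top of the magazine one at a time and travel along the upper-left side of the staircase by rolls and turns. Each such move sweeps only cells on that side. These cells are no lower than its destination and at most one column to the left of it. This lets us extend the tip to the left.

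To extend a tip $(x,y)$ downward, bring a module to $(x-1,y)$ and turn it to $(x,y-1)$. The only cells swept below the new tip are $(x-1,y-2)$ and $(x,y-2)$. Hence the arm can always descend to height $1$.

To reach height $0$, let $\xi$ be the column five steps left of the tip at the start of the stage.

- If $(\xi-1,-1)$ and $(\xi,-1)$ are empty, go left to column $\xi$ and descend to height $0$.
- Otherwise choose $\eta\in\{\xi-1,\xi\}$ with $(\eta,-1)\in A$. Go left to column $\eta+1$ and descend to height $1$. Bring a module to $(\eta,1)$ and leapfrog it to $(\eta,0)$. Roll the next module from $(\eta,2)$ to $(\eta,1)$. The arm is again a staircase, with tip $(\eta,0)$.

End the stage with five steps to the left. In the middle of this straight stretch, later modules turn around the arm from its $+e_j$ side to its $+e_{j-1}$ side. This turn sweeps only nonnegative offsets from the arm.

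Each stage lowers $x_1$ by at most $11$. After the last stage the tip is therefore on the $x_1$-axis, with $x_1>10$. From now on we write only the coordinates $(x_1,x_2)$.

**Delivery under (E1).** The origin has a neighbor in $A$. By permuting the axes at the outset, we may assume it is $(0,-1)$. Extend the arm to $(2,0)$. Bring a module to $(1,0)$ and move it to $(0,0)$, by a roll or a reverse leapfrog. Then undo the construction of the arm, which swept only cells with $x_1\ge1$.

**Delivery under (E2).** Stop the last descent at height $1$. Extend the arm left to $(0,1)$ and then down to $(0,0)$. The swept cells with $x_1\le0$ lie in the empty square given by (E2). Leave the last module in place and undo the rest of the construction, which never swept $(0,0)$.

**Anchoring.** Suppose the station's cube misses $A$ and $(0,-1)\in A$. Place a module at $(0,0)$ as under (E1), but keep the arm, whose tip is $(2,0)$. Then proceed as follows.

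1. Bring a module to $(2,1)$.
2. Bring another to $(3,1)$. Turn it to $(2,2)$ and then to $(1,1)$. Move it to $(0,1)$ by a reverse leapfrog.
3. Leapfrog the module at $(2,1)$ to $(1,1)$.
4. Roll another module to $(2,1)$.

The arm is now joined to $A$ through $(2,1),(1,1),(0,1),(0,0)$.

These maneuvers use at most $d(L+10)+4\le M$ modules. At all times, each stationary module is connected to $b$ or to $A$. Thus anchoring can be done or undone whenever $b$ has another connection to $A$.

The crew is *parked with $j$ modules* at a station if it is obtained by anchoring from the $j$ cells of the station's tree nearest to $b$ along the tree. Ties are broken in a fixed way.

### 3.3 The home station

Let $D\ge10^4w$ be a multiple of $10$. In the original coordinates, the *post* consists of the cells $(-D-2L,0,\dots,0,j)$ with $1\le j<2L$. A configuration is *docked* if its part in $\{x_1<-D/2\}$ consists of the post and an unbroken piece of the axis, the *tail*, reaching at least to $-2De_1$.

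The *home* station has the standard axes, base $b=(-D,0,\dots,0,2L)$, and origin $b-L\mathbf 1$. At home, anchoring simply means extending the arm $2L$ steps to the left, so that it ends on top of the post. Let $C_j$ be the crew parked at home with $j$ modules.

**Proposition B.** *There are constants $w,h$, independent of $D$, with the following property. If $A$ and $A^+=A\cup\{p\}$ are docked and $p$ is exposed, then $A\cup C_{h+1}$ can be transformed into $A^+\cup C_h$ in $O(|A|)$ moves.*

*Proof.* The *target* is the station given by the frame exposing $p$. Call a lattice path *wide* if it stays at distance at least $w/3$ from $A^+$. We first find a sequence of $O(|A|)$ stations from home to the target with two properties.

1. Each intermediate cube misses $A^+$, is at distance at least $w$ from the target cube, and has $-e_2\in A$ in its frame.
2. Consecutive cubes are at distance at least $w$. Their centers are joined by a wide path of length at most $Cw$, where $C$ is independent of $w$.

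*Finding the stations.* Partition space into cubical blocks of side $3w$. Call a block *free* if it misses $A^+$, and *outer* if it lies in the infinite component of free blocks. The non-outer blocks form a connected set, so Lemma 1 applies to it in the lattice of blocks. Each of its facets consists of an outer block $\beta$ and a non-free block $\beta'$. Hence there are $O(|A|)$ facets.

Each facet supplies a station. Take a cell $q\in A^+\cap\beta'$ nearest to $\beta$. Extend $\beta$ towards $\beta'$, stopping just before the layer of $q$. This box is empty. It contains a cube $[0,w]^d$ in a frame in which $q=-e_2$. A monotone path from the center of this cube to the center of $\beta$ is wide. So is the segment between the centers of two adjacent free blocks.

The target's empty cube $[1,\rho]^d$ contains a block. That block is outer, because consecutive positions of the escaping cube contain a common block. From the center of the home cube, an outer block is reached by going a distance $O(w)$ in direction $e_d$. In both cases, a wide path of length $O(w)$ joins the station's center to the block's center. Walking from that block towards a nearby non-free block, we meet a facet within $O(1)$ steps. Join the two resulting facets by a chain $f_1,\dots,f_\ell$ with $\ell=O(|A|)$.

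Measure the distance between facets by their outer blocks. A link moves that block by distance at most one, and the tail spans far more than $200$ blocks. Following a chain from $f_i$ to a distant facet, we therefore find facets at distances $20,40,60,80$ from $f_i$. Each is reachable from $f_i$ through outer blocks within distance $81$, hence in $O(1)$ steps.

Any given station cube is within distance $w$ of at most one of the four corresponding cubes. So we can choose one of these four stations at distance at least $w$ from both the previously chosen station and the target. Its cell $q$ is then different from $p$. These choices give properties 1 and 2.

*Walking.* Consider consecutive stations $\alpha,\gamma$. Round their wide path to a path of rails, moving it by at most $10$. Take a simple subpath that joins the two station trees and otherwise avoids them. Together with these trees it forms a rail tree, in which the bases are at distance $O(w)$.

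Choose $h=C'w$, with $C'$ independent of $w$, large enough to fill the path between the bases and both magazines. Then choose $w$ so large that $(w/30)^d>h+1$ and $w/3>2c+30$. Every base is within distance $c$ of $A^+$. So the connecting path stays clear of $A^+$, the magazines and the arms.

Suppose the crew is parked at $\alpha$ with $h$ or $h+1$ modules. Apply Lemma 2 at the base of $\alpha$, treating its arm and magazine as stationary, to fill the path to $\gamma$ and the magazine of $\gamma$. Anchor at $\gamma$, and undo the anchoring at $\alpha$. Apply Lemma 2 at the base of $\gamma$ to park there. This takes $O(1)$ moves.

Walk in this way with $h+1$ modules to the last intermediate station. Reach out to the target, deliver $p$, and retract by Lemma 2. Then walk home with $h$ modules. The route was chosen clear of $A^+$, so it remains valid. ∎

### 3.4 Proof of the theorem from Proposition A

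Take $D>2K$ and $k=(2D+K)+(2L-1)+h$. The row $I_k$, the post and $C_h$ lie in one rail tree with leaf $o$. By Lemma 2, we can turn $I_k$ into a tail of length $2D+K$, the post and $C_h$.

Apply Proposition A repeatedly until the shape is $\{o\}$, and simulate each edit.

- Perform a turn directly.
- To add a cell, first take the tip of the tail into the crew by reversing Proposition B. The tip is exposed. Then deliver the cell by Proposition B.
- To delete a cell, reverse this procedure.

In $\{x_1>-K\}$ the actual structure agrees with the edited set, so exposure carries over. Each round has at most $K$ edits and ends with a smaller shape. Hence the tail always has length at least $2D$, and the structure stays docked.

There are fewer than $n$ rounds, each costing $O(n)$ moves. The final configuration depends only on $n$. Do the same for $S^*$ and reverse that sequence. ∎

## 4. Locally minimal shapes are thin

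From now on $r$ is a large constant, chosen last. **Implied constants do not depend on $r$.**

Fix a shape $S$ and put $X=S\cup R$. An *improvement at $x$* is a smaller shape that agrees with $S$ outside $B(x,r)$. Call a cell of $X$ *special* if it is $o$ or its degree in $X$ is not $2$.

**Lemma 3.** *Suppose there is no improvement at $x$.*

*(a) $B(x,r/2)$ contains $O(r)$ cells of $X$.*

*(b) $B(x,r/4)$ contains $O(1)$ special cells.*

*(c) Suppose $x\in X$, $2\le\lambda\le r$, and $B(x,\lambda)$ has no special cell. Then the path in $X$ extending $\lambda$ steps each way from $x$ is monotone. It contains every cell of $X$ at $\ell_1$-distance less than $\lambda$ from $x$.*

*Proof.* (a) Any $j\ge1$ cells in a box with sides at most $2r+1$ can be connected inside the box using $O(rj^{1-1/d})$ cells. To do so, take a grid of lines with spacing $\lceil rj^{-1/d}\rceil$ and join each cell to it.

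Let $v(t)=|S\cap B(x,t)|$ for $t\le r$. Delete $S\cap B(x,t-1)$. Inside the box $B(x,t)\cap H$, connect the cells of $S$ at distance exactly $t$, together with $o$ if it was deleted. The result is a shape, so it is not smaller than $S$. Therefore, for a constant $C$,
$$v(t-1)\le Cr\,\bigl(v(t)-v(t-1)+1\bigr)^{1-1/d}.$$

Put $a(t)=v(t)/(Cr)$. Once $a\ge\alpha\ge2$, each step increases $a$ by at least $\alpha^{d/(d-1)}/(2Cr)$. So $a$ reaches $2\alpha$ within $1+2Cr\alpha^{-1/(d-1)}$ steps.

If $a(\lfloor r/2\rfloor)$ exceeded a sufficiently large constant, then $i$ successive doublings would take at most $i+r/4$ steps. This would give $v(r)\ge2^{\lfloor r/5\rfloor}>(2r+1)^d$, which is impossible. The ray adds only $O(r)$ cells.

(b) By (a), there is $t\in[r/4+2,r/2]$ such that $S$ has $O(1)$ cells at distance exactly $t$ from $x$. No spanning tree of $S$ has a leaf other than $o$ in $B(x,r)$, since deleting it would be an improvement.

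Fix a spanning tree. Its restriction to $B(x,t)$ is a forest with $O(1)$ leaves. Hence $B(x,t-1)$ contains $O(1)$ cells of tree degree at least $3$.

Suppose $y\in B(x,r/4)$ has a non-tree edge $yz$. Let $y'$ follow $y$ on the tree path to $z$. Exchanging $yy'$ for $yz$ lowers the degree of $y'$. So $y'$ is $o$ or has tree degree at least $3$. There are thus $O(1)$ such cells $y$, which proves (b).

(c) The claim is clear if $x\in R$. Otherwise $B(x,\lambda)$ misses $R$, since it misses $o$. Write the path as $y_{-\lambda},\dots,y_\lambda$, with $y_0=x$. If it were not monotone, replacing it by a monotone path would be an improvement.

Suppose $z\in S$ is off the path and $\|z-x\|_1<\lambda$. Then $z$ is connected to an end of the path, say $y_\lambda$, without using its interior. Delete $y_1,\dots,y_{\lambda-1}$ and join $x$ to $z$ with at most $\lambda-2$ cells. This is an improvement, a contradiction. ∎

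We also need two facts about avoiding sparse sets.

**Lemma 4.** *Let $\pi$ be a lattice path with $j$ straight pieces, and let $Z$ be a set of cells. If $\lambda^{d-1}>j|Z|$, then some translate of $\pi$ by a vector in $\{0,\dots,\lambda-1\}^d$ misses $Z$.*

*Proof.* Each pair of a piece and a cell of $Z$ rules out at most $\lambda$ of the $\lambda^d$ vectors. ∎

**Lemma 5.** *Fix $C_0$, let $r$ be sufficiently large, and put $\lambda=\lceil r^{3/5}\rceil$. Suppose $Y$ misses a cube $Q$ of side $2\lambda$ with lowest corner $y$. Suppose every cube of side $r$ in $\{x\ge y\}$ contains at most $C_0r$ cells of $Y$. Then every cube of side $\rho$ in $Q$ escapes from $Y$ within $\{x\ge y\}$.*

*Proof.* For $j\ge1$, the cube $y+jr\mathbf 1+[0,r)^d$ contains $\Omega(r^{6/5})$ disjoint cubes of side $2\lambda$. One of them is empty. Let $y_j$ be its lowest corner, and put $y_0=y$.

Join $y_j$ to $y_{j+1}$ by a monotone path with $d$ straight pieces. Consider its translates by $\{0,\dots,\lambda-1\}^d$ as routes for the lowest corner of a cube of side $\rho$. Only $O(C_0\rho^dr)$ positions on these routes are blocked by $Y$. Since $\lambda^{d-1}\ge r^{6/5}$, Lemma 4 gives an unblocked route from one empty cube to the next. Join these routes inside the empty cubes. ∎

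## 5. Rewriting a cone under a lid

Put $\kappa=4d+3$ and
$$F(x)=4\sum_i x_i+2x_1+\min_i x_i.$$
Then $F(x-\mathbf 1)=F(x)-\kappa$, and
$$F(x+e_i)\ge F(x)+4,\qquad F(x+e_1-e_2)\ge F(x)+1,\qquad F(x+e_i-e_j)\ge F(x)-3.\tag{1}$$

Fix a cell $m$ and a number $t$. Put $\mu(x)=\max_i(x_i-m_i)$, and define the finite sets
$$P=\{\mu\le0,\ F\ge-t\},\qquad P^+=\{\mu\le0,\ F\ge-t-3\},\qquad \Lambda=\{\mu=0,\ F\ge-t-3-\kappa\}.$$
We call $\Lambda$ the *lid*. A connected set $Y$ is *prepared* if:

- **(P1)** $\Lambda\subseteq Y$;
- **(P2)** $Y$ has no cell with $0<\mu\le\rho$ and $F\ge-t-3$;
- **(P3)** $m+[1,\rho]^d$ escapes from $Y$ within $\{x\ge m+\mathbf 1\}$.

**Lemma 6.** *Two prepared sets that agree outside $P$ are joined by $O(|P^+|^3)$ edits, which change only cells of $P^+$.*

*Proof.* We bring both sets to the same normal form. The *lower neighbors* of $x$ are the cells $x-e_i$. A set $Y$ can have two kinds of defect.

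- A *hole* is a cell $x\in P^+\setminus Y$ with a lower neighbor in $Y$. Its rank is $F(x)+3$.
- A *dangler* is a cell $x\in P\cap Y$ with no lower neighbor in $Y$. Its rank is $F(x)$.

Every cell of $\Lambda\cap P^+$ has a lower neighbor in $\Lambda$. So every dangler $y$ satisfies $y\le m-\mathbf 1$.

Take a defect $y$ of maximum rank $f$, and note that $f\ge-t$. Put $a=y$ if $y$ is a hole, and $a=y+e_1-e_2$ if it is a dangler. Let $V=\{x:a\le x\le m\}$. By (1), every cell of $Y\cap V$ has $F\ge f+1$. Such a cell lies in $P$ and is not a dangler, so it has a lower neighbor in $Y$.

*The set $Y\setminus V$ is connected.* Let $E$ consist of the cells $x$ with $a-\mathbf 1\le x\le m$ that have $x_i=m_i$ for some $i$ and $x_j=a_j-1$ for some $j$. Then $E\subseteq\Lambda\setminus V$. It is a union of boxes $E_{ij}$ with $i\ne j$. The box $E_{ij}$ meets $E_{il}$ and $E_{lj}$ whenever $l\notin\{i,j\}$. Since $d\ge3$, the set $E$ is connected.

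By (P2), a cell of $Y\setminus V$ adjacent to $Y\cap V$ has the form $z=x-e_j$, with $x\in Y\cap V$ and $z_j=a_j-1$. Choose $i\ne j$ and follow $z,z+e_i,z+2e_i,\dots$ until it reaches $E$. This path avoids $V$. After $z$, its cells have $F\ge f-2$ by (1). The first missing cell would therefore be a hole of rank greater than $f$. So the path lies in $Y$. Every such $z$ is thus joined to $E$, which proves the claim.

*Emptying $V$.* Delete the cells of $Y\cap V$ in decreasing order of coordinate sum. Each remaining cell of $V$ keeps a lower neighbor, so the set stays connected.

When $x$ is deleted, the rest of $x+[0,\rho]^d$ is empty by the order of deletion and (P2). For the same reason, $x+[1,\rho]^d$ can slide monotonically to $m+[1,\rho]^d$, from where it escapes by (P3). So each deletion is an edit. Likewise, we may add cells of $V$ in increasing order of coordinate sum, provided that each has a lower neighbor present.

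*Repairing a hole.* After emptying $V$, fill all of it. This removes the hole $y$ and creates no new hole.

*Repairing a dangler.* For $i\ge2$, the segment from $y+e_i$ in direction $e_i$ to $E$ lies in $Y\setminus V$, because its first missing cell would be a hole of rank greater than $f$. So after $V$ is emptied, the set remains connected without $y$.

Turn $y$ about the module at $y+e_2$ to the cell $y+e_1+e_2\in V$. This sweeps $y-e_2$, which is empty, and otherwise only cells $x\ge a$ with $\mu(x)\le2$, which are also empty. Delete the module from its new position, where it is exposed as above.

Now go through the former cells of $Y\cap V$ in increasing order of coordinate sum, and restore each one that has a lower neighbor present. By induction this restores all cells of $\Lambda\cap V$. The result is a subset of $Y\setminus\{y\}$ and has no new hole.

*Termination and uniqueness.* Both repairs keep the set prepared. A hole repair lowers the number of holes. A dangler repair does not raise that number and lowers $|Y\cap P^+|$. So no defect remains after $O(|P^+|^2)$ repairs, each of $O(|P^+|)$ edits.

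In the final set, a cell of $P$ is present exactly when it has a lower neighbor present. Cells outside $P$ are never deleted, and the lower neighbors of a cell of $P^+\setminus P$ are outside $P$. Hence a cell of $P^+\setminus P$ is present exactly when it was present initially or has a lower neighbor present. By induction on the coordinate sum, the final set depends only on the initial set outside $P$. ∎

## 6. Proof of Proposition A

### 6.1 The highest improvement

Define the *height*
$$\varphi(x)=\frac1\kappa\Bigl(\bigl(4+\tfrac1d\bigr)\sum_i x_i+2x_1\Bigr).$$
This is a weighted average of the coordinates, with positive weights.

Since $S\ne\{o\}$, an improvement exists: delete a leaf other than $o$ from a spanning tree. Only finitely many cells admit an improvement. Choose the highest one, and let $S'$ be an improvement there.

Translate the coordinates so that this cell is $0$, keeping the name $o$ for the root of the shape. Then $X=S\cup R$ and $X'=S'\cup R$ agree outside $B(0,r)$.

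Call $x$ *high* if $\varphi(x)>r$. The sets $X$ and $X'$ have the same high cells, and Lemma 3 applies to $X$ at every high cell. Covering by small cubes gives:

> **(2)** A cube of side $O(r)$ contains $O(r)$ high cells of $X$ and $O(1)$ high special cells.

We will prepare both $X$ and $X'$ by the same edits of high cells, and then apply Lemma 6.

### 6.2 Placing the lid

Put $t=\kappa r$ and $J=20d\kappa r$. We will choose $m\in[J,2J]^d$, so that $B(0,r)\subseteq P$.

The difference $\kappa\varphi(x)-F(x)$ is the mean of the coordinates minus their minimum. It is therefore at least $(\max_i x_i-\varphi(x))/d$. Hence
$$\varphi(x)\ge\frac{\max_i x_i+dF(x)}{d\kappa+1}.$$
Since $t+3+\kappa\le2\kappa r$, we obtain:

> **(3)** If $\mu(x)\ge0$ and $F(x)\ge-t-3-\kappa$, then $\varphi(x)\ge10r$.

Define
$$\psi(x)=\max\{|\mu(x)|,\ 10r-\varphi(x)\},\qquad U=\{x:\varphi(x)\ge4r,\ x\le3J\mathbf 1\}.$$
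The function $\psi$ is $1$-Lipschitz, and it vanishes on $\Lambda$ by (3). The set $U$ has diameter $O(r)$ and contains $\{\psi\le r\}$.

We use three scales $s\gg\delta\gg\sigma$. Each is a small fixed fraction of $r$, and the fractions are chosen in that order, depending only on $d$. We take them to be integers with $s\le r/100$, $\delta\le s/(20d)$, and $\delta$ a multiple of $100\sigma$. For $\tau\in\{\delta,\sigma\}$ we have:

> **(4)** Only $O(r/\tau)$ points of $\tau\mathbb Z^d\cap U$ are within distance $10\tau$ of $X$. The implied constant is independent of $\tau$.

Indeed, $X$ is connected and infinite, so each such point has at least $\tau$ cells of $X$ within distance $11\tau$. These cells are high, and each is counted $O(1)$ times. Now apply (2).

Choose $m\in\delta\mathbb Z^d\cap[J,2J]^d$ such that:

- no special cell in $U$ has $|\mu|\le20s$;
- the line through $m$ parallel to $e_1$ contains none of the points in (4) for $\tau=\delta$.

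The first condition excludes a fraction $O(s/r)$ of the choices, by (2). The second excludes a fraction $O((\delta/r)^{d-2})$. So a suitable $m$ exists.

Let the *mast* be the segment from $m$ in direction $-e_1$ to a point $m'\in\delta\mathbb Z^d$ with $|\varphi(m')-6r|\le\delta$. It stays at distance at least $9\delta$ from $X$. Let $Q_0$ be a cube of side $\delta$ centered at $m'$.

### 6.3 The strands near the lid

Lemma 3(c), with $\lambda=10s$, applies at every cell of $X$ with $\psi\le10s$. Thus the components of $X\cap\{\psi\le8s\}$ are paths, and their ends have $\psi>8s-1$.

Consider each such path $y_0,\dots,y_\ell$ that meets $\{\psi\le3s\}$. Call $y_s$ and $y_{\ell-s}$ its *terminals*, and call $y_{2s},\dots,y_{\ell-2s}$ its *middle*. Since $\psi$ is $1$-Lipschitz, the middles contain all cells of $X$ with $\psi\le3s$. By Lemma 3(c), each terminal is at $\ell_1$-distance at least $s$ from all middles and all other terminals.

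Each terminal $u$ is adjacent to a corner $p_u$ of an empty cube $Q_u$ of side $\delta$. To see this, reflect the axes so that the monotone path through $u$ is nondecreasing. Let $u-e_j$ precede $u$, choose $i\ne j$, and put $p_u=u-e_i$. Let the cube extend from $p_u$ in directions $-e_i$ and $+e_j$, and arbitrarily along the other axes. Its cells have $x_i<u_i$ and $x_j\ge u_j$, so it misses the path. By Lemma 3(c), it misses $X$.

The cubes $Q_u$ are at distance at least $\delta$ from one another and from the middles. On them, $6s\le\psi\le9s$.

### 6.4 The bridge

Call a point of $\sigma\mathbb Z^d$ *good* if it lies in $U$, has $\psi\ge4s$, and is at distance more than $10\sigma$ from $X$. Join neighboring good points by straight grid edges. In each of the cubes $Q_0$ and $Q_u$, all grid points within $\delta/3$ of the center are good.

**Claim.** *All these central points lie in one component.*

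*Proof.* Start at a grid point nearest the center of $Q_u$. Decrease one coordinate until $\varphi$ is within $\sigma$ of $6r$. If $\mu>0$ at the start, fix a coordinate attaining $\mu$ and decrease a different one. Then $\psi$ does not decrease along this segment.

Continue to $m'$ by a grid path with $O(1)$ straight pieces that stays within $r/2$ of the straight segment to $m'$. Every cell within $\delta$ of the whole path lies in $U$ and has $\psi\ge4s$.

Apply Lemma 4 in the lattice $\sigma\mathbb Z^d$, with $\lambda=\delta/(4\sigma)$ and with $Z$ the set of points in (4). If $\sigma/r$ is small enough, then $\lambda^{d-1}$ exceeds the required multiple of $r/\sigma$. So some translate of the path has only good points. It joins a central point of $Q_u$ to a central point of $Q_0$. ∎

Let $G$ be the set of cells on this component and on the mast. It is connected, has $O(r)$ cells, and stays at distance at least $9\sigma$ from $X$.

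### 6.5 The edits

We perform four steps. For each edit we verify (E1) or (E2) with the larger cube $[0,\sigma/3]^d$. Escape is verified afterwards.

**Step 1: attach the terminals.** In each $Q_u$, use the frame at $p_u$ that points into the cube. Build an increasing path from $p_u$ to the grid point whose frame coordinates lie in $[0,\sigma)$. Continue it, increasing along grid edges, to a grid point nearest the center. Each new cell satisfies (E1).

**Step 2: build $G$.** Add its missing edges one at a time, each from an endpoint already present. Within distance $\sigma$ of $G$, all modules lie on complete grid edges or on the edge being built.

A new interior cell of an edge satisfies (E2): take the third axis along the edge, pointing towards the farther endpoint. A new grid point has only one incident edge present, so it satisfies (E1) with a cube pointing away from that edge.

**Step 3: delete the middles.** Delete each middle in order along its path. Its cells have no neighbors off that path, and its two terminals are now joined through $G$. So connectivity is preserved, whether we started from $X$ or from $X'$.

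Within distance $\sigma$ of the cell $y$ being deleted, all modules lie on the original monotone path through $y$. Reflect the axes so that this path is nondecreasing. Let $y-e_j$ and $y+e_i$ be the neighbors of $y$ on it.

- If $i\ne j$, a cube extending in directions $+e_j$ and $-e_i$ gives (E1).
- If $i=j$, take $-e_i$ as the third axis and some $+e_l$ with $l\ne i$ as the first axis. This gives (E2).

After this step, the only modules in $\{\psi\le3s\}$ belong to the mast.

**Step 4: build the lid.** Add the cells of $\Lambda$ that are not on the mast, in decreasing order of coordinate sum. Each such cell $y$ has an upper neighbor in $\Lambda$, which is already present.

Choose $i$ with $y_i=m_i$. Let the cube extend in direction $+e_i$, and in direction $-e_j$ for all $j\ne i$. It lies in $\{\psi\le3s\}$ and meets $\{x\le m\}$ only in cells $x\le y$. None of these is on the mast, because $y_j<m_j$ for some $j\ge2$. None has been added in this step yet. So (E1) holds.

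**Escape.** Put $\lambda=\lceil r^{3/5}\rceil$ and take $r$ so large that $\rho\le\lambda\le\sigma/6$. For each edit above, the cube $[1,2\lambda]^d$ of its frame is empty. The orthant above its lowest corner, in the original axes, consists of high cells. Steps 1 and 2 add only $O(r)$ cells, and in Step 4 this orthant misses the lid. By (2), Lemma 5 gives the required escape route. It gives (P3) in the same way.

### 6.6 Conclusion

All clearance and escape conditions above involve only high cells, so the same edits are valid for $X$ and for $X'$. The two resulting sets satisfy (P1) and (P3). They satisfy (P2) because, by (3), the cells in question have $\psi\le\rho$, and they lie on neither the mast nor the lid.

These two prepared sets agree outside $B(0,r)\subseteq P$. Lemma 6 joins them by edits. Undoing Steps 4, 3, 2 and 1 then produces $X'$.

The number of edits is bounded in terms of $d$ and $r$. All edits occur within distance $O(r)$ of $B(0,r)$, which meets $S$. Each escape route stays in an upper orthant whose corner is also within that distance. So, in the original coordinates, everything lies in $\{x_1>-K\}$ for a constant $K$.

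This proves Proposition A and completes the proof of the theorem. ∎
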